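# The exact amplitude threshold and a Kneser-type blow-up criterion for $u_t=\Delta u^m+|x|^\sigma u^p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben Belgacem and Majdoub bounded the amplitude $L_*$ that separates global existence from blow-up for data with the critical decay $|x|^{-\gamma}$, $\gamma=(\sigma+2)/(p-m)$. We determine $L_*$ for every $p$ above the Fujita exponent, prove their conjecture on its value, and show that the threshold amplitude itself gives global solutions. Below the Joseph–Lundgren exponent we also resolve the borderline. For regular corrections $\varepsilon$, the tail $L_*|x|^{-\gamma}(1+\varepsilon(\log|x|))$ forces blow-up if and only if $y''+\varepsilon y/(4\delta_*)=0$ is oscillatory, where $\delta_*>0$ is a constant. The critical correction is therefore $\delta_*(\log|x|)^{-2}$.

## 1. Introduction

We consider
$$u_t=\Delta u^m+|x|^\sigma u^p\quad\text{in }\mathbb R^N,\qquad 0\le u(0)=u_0\in L^\infty(\mathbb R^N),\tag{1.1}$$
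with $N\ge3$, $m\ge1$, $-2<\sigma\le0$ and $p>p_F=m+(\sigma+2)/N$. Put
$$\gamma=\frac{\sigma+2}{p-m}\in(0,N),\qquad a=m\gamma,\qquad q=\frac pm,\qquad n=1-\frac1m,$$
$$\theta=2+na=2+a-\gamma,\qquad d=N-2-2a,\qquad \kappa=a(N-2-a).$$
The equation is invariant under $u_\lambda(t,x)=\lambda^\gamma u(\lambda^\theta t,\lambda x)$. When $\kappa>0$, that is, when $p>p_c=m(N+\sigma)/(N-2)$, it has the singular steady state $S=A|x|^{-\gamma}$ with $A^{p-m}=\kappa$. The Joseph–Lundgren exponent $p_{JL}\le\infty$ is characterized by
$$p\ge p_{JL}\iff d>0\ \text{ and }\ q\kappa\le (N-2)^2/4 .$$
The last inequality is equivalent to $d^2\ge4(q-1)\kappa$.

The function $t^{-\gamma/\theta}f(|x|t^{-1/\theta})$ solves the equation when
$$(f^m)''+\frac{N-1}r(f^m)'+\frac1\theta(rf'+\gamma f)+r^\sigma f^p=0.\tag{1.2}$$
Let $f_b$ be the solution with $f_b(0)=b>0$, set equal to $0$ after its first zero if it has one. Its *tail* is $c(b)=\lim_{r\to\infty}r^\gamma f_b(r)$.

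### Previous results

For $m=1$ and $\sigma=0$, the critical decay is due to Lee and Ni [LN]. Naito [N1] characterized the optimal amplitude by self-similar solutions; see also [W, SW, PY, N2, N3]. For $\sigma=0$, Galaktionov and Vázquez [GV] studied solutions starting from $S$. For weighted sources, Iagar, Sánchez and Sarrión-Pedralva [ISS1, ISS2] constructed profiles with positive tails, including every tail in $(0,A)$ when $d>0$.

For $m>1$ and $\sigma<0$, the best result known to me is that of Ben Belgacem and Majdoub [BM]. Let $L_*$ be the supremum of those $L$ for which $L\min\{1,|x|^{-\gamma}\}$ gives a global solution. They prove
$$0<\sup\nolimits_b c(b)\le L_*\le L_0,\qquad L_*\ge A\ \text{ if }p>p_c .$$
Here $b$ ranges over the profiles of [ISS1], and $L_0$ depends on a cut-off function. They also pose three questions.

- Conjecture 5.1: $L_*=A$ for $p\ge p_{JL}$, and $L_*>A$ for $p_c<p<p_{JL}$.
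- Open Problem 5.1: decide which tails $L_*(1+\delta(\log|x|)^{-\beta})|x|^{-\gamma}$ produce blow-up.
- Open Problem 5.2: decide whether $L_*=\sup c$ for $p\le p_c$.

### New results

Define
$$\Lambda=\sup_{b>0}c(b)\quad\text{if }p<p_{JL},\qquad\qquad \Lambda=A\quad\text{if }p\ge p_{JL}.$$

**Theorem A.**

1. If $u_0\le\Lambda|x|^{-\gamma}$, the solution is global.
2. If $\liminf_{|x|\to\infty}|x|^\gamma u_0>\Lambda$, the solution blows up in finite time.
3. If $p<p_{JL}$, then $c$ attains its supremum at exactly one point $b_*$. Moreover $c''(b_*)<0$ and
$$\max\{\kappa,0\}<\Lambda^{p-m}\le a(N+\sigma).$$

Thus $L_*=\Lambda$. This proves both parts of Conjecture 5.1 of [BM] and answers Open Problem 5.2.

**Theorem B.** Let $p_F<p<p_{JL}$. There is a constant $\delta_*=\delta_*(N,m,p,\sigma)\in(0,\infty)$, given by (5.1), with the following property. Let $\varepsilon\in C^2$ satisfy
$$\varepsilon(\rho)\to0,\qquad \liminf\rho^2\varepsilon(\rho)>0,\qquad |\varepsilon'|+|\varepsilon''|=O(\rho^{-3})\qquad(\rho\to\infty).$$
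Put $\mathcal T(x)=\Lambda|x|^{-\gamma}(1+\varepsilon(\log|x|))$, and consider
$$y''+\frac{\varepsilon(\rho)}{4\delta_*}\,y=0.\tag{1.3}$$

1. If (1.3) is oscillatory at $+\infty$, then every solution with $u_0\ge\mathcal T$ outside some ball blows up.
2. If (1.3) is nonoscillatory, then for each large $r_0$ there is $\delta_0>0$ such that every datum with $u_0\le\delta_0$ in $\mathbb R^N$ and $u_0\le\mathcal T$ for $|x|\ge r_0$ gives a global solution. This solution satisfies $\|u(t)\|_\infty=O(t^{-\gamma/\theta})$.

**Theorem C.** Let $p\ge p_{JL}$ and $\tau=\sqrt{(N-2)^2/4-q\kappa}$. If $u_0\ge S$ outside some ball and
$$\int_{|x|>1}(u_0-S)_+\,|x|^{-\frac{N-2}2-\tau}\,dx=\infty,$$
then the solution blows up. In particular this applies if $u_0\ge(1+\delta|x|^{-2})S$ outside a ball, with $\delta>0$.

Say that a function *forces blow-up* if every datum equal to it outside some ball gives a solution that blows up. The Euler equation $y''+k\rho^{-2}y=0$ is oscillatory exactly when $k>1/4$. Theorems B and C therefore answer Open Problem 5.1.

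**Corollary.** Let $\delta,\beta>0$. If $p\ge p_{JL}$, the tail $L_*|x|^{-\gamma}(1+\delta(\log|x|)^{-\beta})$ always forces blow-up. If $p_F<p<p_{JL}$, it forces blow-up if and only if
$$\beta<2,\qquad\text{or}\qquad\beta=2\ \text{ and }\ \delta>\delta_* .$$

The linear integral test suggested in [BM] does not depend on $\delta$, so it cannot hold below $p_{JL}$.

Conjecture 5.2 of [BM] says that, for $p\ge p_{JL}$, data below $S$ with tail amplitude $A$ give global solutions converging to $S$. Theorem A(1) proves the global existence. The convergence is false in general, because the regular steady states of Lemma 4(a) satisfy the hypotheses.

For $m=1$, $\sigma=0$, I claim no novelty for Theorems A and C. To my knowledge, Theorem B is new even in that case. I do not claim that the weight in Theorem C is optimal.

The proof of Theorem B has two main steps. The first shows that the maximum of $c$ is nondegenerate. The usual convexity argument at a turning point, as in [CR], does not apply when $m>1$. The second constructs barriers, valid in all of $\mathbb R^N$, that reduce the dynamics near $f_{b_*}$ to a Riccati inequality.

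## 2. Parabolic preliminaries

A *subsolution* on $[t_0,T)$ is a nonnegative function, bounded on compact time intervals and weak-$*$ continuous in time, with $u_t\le\Delta u^m+|x|^\sigma u^p$ in distributions. *Supersolutions* satisfy the reverse inequality. It suffices to check either inequality for $x\ne0$, because a cut-off at scale $r$ has Laplacian of $L^1$ norm $O(r^{N-2})$.

We use the solution of [IL] and [BM, Assumption 2.1]. Let $u^{(i)}$ solve the problem with datum $u_0\mathbf 1_{B_i}$ and source
$$(|x|^2+i^{-2})^{\sigma/2}\,\frac{u^p}{1+u^{p-1}/i}.$$
This source is globally Lipschitz in $u$. By the standard theory of such equations (see [V]), the $u^{(i)}$ are global and increase with $i$. They are radially nonincreasing if $u_0$ is. Let $T_{\max}$ be the supremum of the times up to which they are uniformly bounded. Then $u=\lim u^{(i)}$ solves (1.1) on $[0,T_{\max})$. *Blow-up* means $T_{\max}<\infty$.

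**Lemma 1 (comparison).** A subsolution $\underline u$ and a supersolution $\overline u$ with $\underline u(0)\le\overline u(0)$ remain ordered.

Each $u^{(i)}$ is a subsolution. Hence a supersolution on $[0,T)$ starting above $u_0$ gives $T_{\max}\ge T$.

*Proof.* We adapt the duality method of [ACP]. Fix a compact interval $[0,T]$ and put $U=\underline u-\overline u$. Since $p>m\ge1$, we can write
$$\underline u^m-\overline u^m=\mathsf aU,\qquad \underline u^p-\overline u^p=\mathsf a\mathsf bU,\qquad 0\le\mathsf a,\mathsf b\le C_0 .$$
For large $k$, the function $\Phi=1+\exp(-k|x|^{\sigma+2})$ satisfies $\Delta\Phi+C_0|x|^\sigma\Phi\le C$.

Fix $l>1$ and let $W=(1+|x|^2)^N$. Choose smooth $\mathsf a_i,\mathsf c_i$, constant for large $|x|$, with $1/i\le\mathsf a_i\le C_0+1$ and $0\le\mathsf c_i\le C_0\min\{|x|^\sigma,l\}$, such that
$$(\mathsf a-\mathsf a_i)/\sqrt{\mathsf a_i}\to0,\qquad \mathsf c_i\to\mathsf b\min\{|x|^\sigma,l\}\qquad\text{in }L^2(W^{-1}dx\,dt).$$
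Given $0\le\phi\in C_c^\infty$, solve $\psi_t+\mathsf a_i(\Delta\psi+\mathsf c_i\psi)=0$ with $\psi(T)=\phi$. The solution is smooth and rapidly decreasing. Comparison with a multiple of $e^{C'(T-t)}\Phi$ gives $0\le\psi\le C$, uniformly in $i$ and $l$.

Since $|\nabla W|\le CW$,
$$-\frac d{dt}\int W(|\nabla\psi|^2+\psi^2)+\int W\mathsf a_i|\Delta\psi|^2\le C_l\int W(|\nabla\psi|^2+\psi^2).$$
So $\iint W(\mathsf a_i|\Delta\psi|^2+\psi^2)$ is bounded uniformly in $i$. Testing the inequality for $U$ with $\psi$ gives
$$\int U(T)\phi\le\iint U\big[(\mathsf a-\mathsf a_i)\Delta\psi+(\mathsf a\mathsf b|x|^\sigma-\mathsf a_i\mathsf c_i)\psi\big].$$
As $i\to\infty$, the upper limit of the right side is at most $C\int(|x|^\sigma-l)_+dx$. Now let $l\to\infty$. ∎

**Lemma 2.** A global solution satisfies $\int_{B_r}u(t)\le Cr^{N-\gamma}$ for all $r>0$ and $t\ge0$.

*Proof.* We use Kaplan's method [K]. By scaling, take $r=1$. A high power $\phi$ of a cut-off that equals $1$ on $B_1$ satisfies $|\Delta\phi|\le C\phi^{m/p}$. By the inequalities of Young and Hölder, $g=\int u\phi$ satisfies $g'\ge c_0g^p-C$. Global existence forces $c_0g^p\le C$. ∎

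**Lemma 3.** Let $\ell\in C^2(\mathbb R)$ be positive, with $\ell,\ell',\ell''$ bounded. For large $M$,
$$|x|^{-\gamma}\big(\ell(\log|x|)-Mt|x|^{-\theta}\big)_+$$
is a subsolution for $t>0$. Consequently, if $|x|^\gamma u_0\ge\ell(\log|x|)$ outside a ball, there is $t_*>0$ such that
$$|x|^\gamma u(t,x)\ge\ell(\log|x|)-M(t+t_*)|x|^{-\theta}.\tag{2.1}$$

*Proof.* Write the function as $v=|x|^{-\gamma}G_+$, and put $\rho=\log|x|$. On $\{G>0\}$, the quantities $G,G_\rho,G_{\rho\rho}$ are bounded independently of $M$. There,
$$|x|^{a+2}(v_t-\Delta v^m)=-M-(G^m)_{\rho\rho}-d(G^m)_\rho+\kappa G^m\le-M+C,$$
because $(G^m)_{\rho\rho}\ge mG^{m-1}G_{\rho\rho}$. Convexity of $G\mapsto G_+^m$ gives $v_t\le\Delta v^m$ in distributions across $G=0$. For (2.1), take $t_*$ so large that $v(t_*)$ vanishes on the ball. ∎

## 3. Steady states and the range $p\ge p_{JL}$

The regular radial steady state with $u(0)=1$ is radially decreasing while it is positive. Write it as $u^m=|x|^{-a}Z(\log|x|)$. Then
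$$Z''+dZ'-\kappa Z+Z^q=0,\qquad Z(z)\sim e^{az}\quad(z\to-\infty).$$
Translates of $Z$ give the other regular steady states. The following dichotomy is classical [JL, W].

**Lemma 4.**

(a) If $p\ge p_{JL}$, then $Z$ increases to $A^m$.

(b) If $p<p_{JL}$, then $Z$ has a first critical point $z_0$. At this point $Z''<0$ and $Z^{q-1}>\kappa$.

*Proof.* At a first critical point $Z''\le0$, and equality would make $Z$ constant. So $Z''<0$ and $Z^{q-1}>\kappa$ there.

Suppose there is no critical point, so that $Z'>0$. Integrating the steady state equation over a ball gives $Z^{q-1}\le(N+\sigma)(a-Z'/Z)$. Thus $Z,Z',Z''$ are bounded. It follows that $Z'\to0$, that $\kappa>0$, and that $Z\uparrow A^m$. Multiplying the equation by $Z'$ gives
$$d\int Z'^2=\Big(\frac12-\frac1{q+1}\Big)\kappa A^{2m}>0 .$$
Moreover $Z'$ is a positive solution of $v''+dv'+(qZ^{q-1}-\kappa)v=0$. Sturm's theorem gives $d^2\ge4(q-1)\kappa$. Hence $p\ge p_{JL}$, which proves (b).

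Now let $p\ge p_{JL}$. Since $d^2/4-\tau^2=(q-1)\kappa$, we have $\tau<d/2$. While $Z>0$, convexity gives
$$(\partial_z+\tfrac d2+\tau)(\partial_z+\tfrac d2-\tau)(A^m-Z)=Z^q-\kappa Z-(q-1)\kappa(Z-A^m)\ge0,$$
with strict inequality near $-\infty$. Integrating twice from $-\infty$ gives $Z<A^m$. So there is no critical point, and (a) follows. ∎

**Proof of Theorem C.** Let $\mathcal K$ be the modified Bessel function $K_{2\tau/\theta}$. For $\lambda>0$ put
$$\Psi(x)=|x|^{-\frac{N-2}2}\,\mathcal K(\lambda|x|^{\theta/2})/\mathcal K(\lambda)>0 .$$
Bessel's equation gives
$$\Delta\Psi+q\kappa|x|^{-2}\Psi=(\lambda\theta/2)^2|x|^{\theta-2}\Psi\qquad(x\ne0).$$
The function $\Psi$ decays exponentially at infinity. Near $0$ we have $|\nabla^i\Psi|\le C|x|^{-\frac{N-2}2-\tau-i}\,|\log|x||$ for $i\le2$. Since $\tau<d/2$, the functions $S^m|x|^{i-2}|\nabla^i\Psi|$ are integrable near $0$. After removing cut-offs, we may therefore test the equation for $u-S$ with $\Psi$.

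By convexity,
$$|x|^\sigma(u^p-S^p)\ge q\kappa|x|^{-2}(u^m-S^m),\qquad u^m-S^m\ge mA^{m-1}|x|^{2-\theta}(u-S).$$
Hence $g(t)=\int(u-S)\Psi$ satisfies $g'\ge mA^{m-1}(\lambda\theta/2)^2g$.

If $u$ is global, Lemma 2 summed over dyadic annuli shows that $g$ is bounded above. So $g(0)\le0$ for every $\lambda$.

As $\lambda\to0$, $\Psi\to|x|^{-\frac{N-2}2-\tau}$ pointwise. The bound on $\Psi$ near $0$ is uniform for $\lambda\le1$, and $\Psi\le1$ for $|x|\ge1$. Thus $\int(S-u_0)_+\Psi$ stays bounded, while $\int(u_0-S)_+\Psi\to\infty$ by Fatou's lemma. This contradicts $g(0)\le0$.

The last assertion of the theorem holds because $\gamma+2+\frac{N-2}2+\tau<N$. ∎

Theorem C contains Theorem A(2) for $p\ge p_{JL}$.

**Proof of Theorem A(1) for $p\ge p_{JL}$.** By scaling, assume $\|u_0\|_\infty^m\le S^m/2$ on $B_2$. Let $\phi>0$ be a first Dirichlet eigenfunction of $B_2$, with eigenvalue $\lambda_1$. Normalize it so that $\phi\le S^m/2$, and extend it by zero. Put $v=S^m-e^{-kt}\phi$. For $x\neq0$ and large $k$,
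$$\Delta v+|x|^\sigma v^q\le(\lambda_1-\kappa|x|^{-2})e^{-kt}\phi\le\frac kmS^{1-m}e^{-kt}\phi\le\partial_tv^{1/m}.$$

Fix $T$. By Lemma 4(a), for large $l$ the function $v_l=|x|^{-a}Z(\log|x|+l)$ exceeds $v$ on $\{|x|=1\}\times[0,T]$. Let $\overline v=\min\{v,v_l\}$ in $B_1$ and $\overline v=v$ elsewhere. By Kato's inequality, $\overline v^{1/m}$ is a bounded supersolution on $[0,T]$.

We have $u_0^m\le v(0)$ everywhere, and $u_0^m\le A^m/2\le v_l$ in $B_1$. Hence $T_{\max}\ge T$ for every $T$. ∎

## 4. The extremal profile

From now on, $p_F<p<p_{JL}$.

### 4.1. Variables

A positive solution of (1.2) that is bounded near $0$ satisfies
$$\Theta(r):=r^{N-1}(f^m)'+\frac{r^Nf}\theta=\int_0^r\Big(\frac{N-\gamma}\theta f-\varrho^\sigma f^p\Big)\varrho^{N-1}d\varrho.\tag{4.1}$$
Indeed, a nonzero constant of integration would make $f^m$ unbounded. One more integration gives a Volterra equation for $f^m$. The contraction principle then yields existence and uniqueness of $f_b$, and smooth dependence on $b$ and on the coefficient $1/\theta$. While $f_b>0$ we have $f_b'<0$, since this holds near $0$ and (1.2) makes every critical point a strict maximum.

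Put
$$s=\theta^{-1}\log t,\qquad z=\log|x|-s,\qquad Y=e^\omega=(|x|^\gamma u)^m,$$
$$X=\frac1{m\theta}e^{\theta z-n\omega},\qquad R=e^{(q-1)\omega}.$$
For positive radial $u$,
$$|x|^2u^{-m}\big(\Delta u^m+|x|^\sigma u^p-u_t\big)=\omega_{zz}+\omega_z^2+d\omega_z-\kappa+R+X(\omega_z-\omega_s).\tag{4.2}$$
With $z=\log r$, equation (1.2) therefore takes either of the forms
$$\omega''+\omega'^2+(d+X)\omega'=\kappa-R,\qquad Y''+(d+X)Y'=\kappa Y-Y^q.\tag{4.3}$$

For $f_b$, set $P=a-\omega'>0$ and $\Omega=\theta-n\omega'=2+nP$. Then
$$X'=\Omega X,\qquad R'=(q-1)(a-P)R,\qquad P'=P^2-(N-2)P+X(a-P)+R.\tag{4.4}$$

Let $h=\partial_b\omega$ and $j=\partial_b^2\omega$. They satisfy $\mathcal Lh=0$ and $\mathcal Lj=-2\mathcal Q$, where
$$\mathcal L=\partial_z^2+D\partial_z+V,\qquad D=d+2\omega'+X,\qquad V=(q-1)R-nX\omega',$$
$$\mathcal Q=h'^2-nXhh'+\tfrac12\big(n^2X\omega'+(q-1)^2R\big)h^2 .$$
As $z\to-\infty$, we have $h\to m/b$ and $j$ is bounded, while $X,R,P,h',h'',j'$ are $O(e^{(\sigma+2)z})$. These statements follow from (4.1) and are locally uniform in $b$.

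### 4.2. Behaviour at infinity

**Lemma 5.** Let $D,V$ be any continuous functions with $D\ge\theta+c_0e^{\theta z}$ and $|V|\le C_0$ for $z\ge z_1$.

(a) If $v''+Dv'\le G_0$ on an interval starting at $z_1$, with a constant $G_0\ge0$, then $e^{\theta z}v'\le\max\{e^{\theta z_1}v'(z_1),G_0/c_0\}$ there.

Suppose also that $4C_0e^{-\theta z_1}\le c_0\theta$.

(b) If $v''+Dv'+Vv=G$ with $G$ bounded, then $v$ and $e^{\theta z}v'$ are bounded. The bounds depend only on $c_0,C_0,z_1$, $\sup|G|$ and the Cauchy data at $z_1$.

(c) The homogeneous equation has a solution $v_1$ with values in $[\frac12,2]$. Any homogeneous solution with $v(z_1)>0$ and $v(+\infty)\ge0$ is positive on $[z_1,\infty)$.

*Proof.* The derivative of $e^{\theta z}v'$ is negative wherever $e^{\theta z}v'>G_0/c_0$. This gives (a). Apply (a) to $\pm v$ and integrate. On bounded intervals this gives
$$\sup|v-v(z_1)|\le\frac{|v'(z_1)|}\theta+\frac{e^{-\theta z_1}}{c_0\theta}\sup|G|+\frac14\sup|v| .$$
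This proves (b). With Cauchy data $(1,0)$ it also provides $v_1$. Finally, $v/v_1$ is constant or strictly monotone, which proves (c). ∎

**Lemma 6.**

(a) $R\le(N+\sigma)\min\{P,a\}$ wherever $f_b>0$.

(b) The limit $c(b)$ exists and is continuous in $b$, and $\sup Y_b\to0$ as $b\to0$.

(c) Where $c>0$, it is of class $C^2$, with $h(+\infty)=m(\log c)'$ and $j(+\infty)=m(\log c)''$. There $\omega',h',j'$ are $O(e^{-\theta z})$ as $z\to+\infty$, locally uniformly in $b$.

(d) $c(b)>0$ for small $b$.

*Proof.* (a) Put $\Xi=(N+\sigma)\min\{P,a\}-R$. Where $P<a$, (4.4) gives
$$\Xi'=(N+\sigma)\big(P^2+X(a-P)\big)+(q-1)PR-(N-2)\Xi .$$
Almost everywhere on $\{P\ge a\}$ we have $\Xi'=-R'\ge0$. So $\Xi'\ge0$ a.e. on $\{\Xi<0\}$. Since $\Xi(-\infty)=0$, we get $\Xi\ge0$.

(b), (c). By (a), $Y_b$ is bounded and $X\ge c_0e^{\theta z}$, uniformly in $b$. Also $\omega'<a$. Lemma 5(a) and the first form of (4.3) give $\omega'\le Ce^{-\theta z}$, with $C$ independent of $b$. Hence
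$$Y_b(z')\le Y_b(z)\exp(Ce^{-\theta z})\qquad(z'\ge z).\tag{4.5}$$
So $c(b)$ exists. Since $Y_b\le b^me^{az}$, we also get $\sup Y_b\to0$ as $b\to0$.

Suppose $c(b_0)=0$. Then $Y_{b_0}$ tends to $0$ at the right end of its interval of positivity. Continuous dependence and (4.5) give the following statement.

$(*)$ For every $\delta>0$ there is $z_1$ in that interval such that $Y_b\le\delta$ on $[z_1,\infty)$ for all $b$ near $b_0$. The point $z_1$ can be taken arbitrarily close to the right end.

In particular, $c$ is continuous at $b_0$.

Suppose $c(b_0)>0$. Apply Lemma 5(a) to $\pm Y_b$ in the second form of (4.3). For $b$ near $b_0$ and large $z$, it gives $|Y_b'|\le Ce^{-\theta z}$ as long as $Y_b>0$. Hence these $Y_b$ stay bounded away from $0$ on $[0,\infty)$, and $X\omega'$ is bounded. Lemma 5(b) now applies, first to $h$ and then to $j$. Thus $\omega,h,j$ converge as $z\to\infty$, locally uniformly in $b$. This proves (c) and completes (b).

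(d) Put $r_1=b^{(p-1)/2}$. By (4.1), $|(f^m)'|\le C(br+b^pr^{\sigma+1})$. For small $b$ this gives $f\ge b/2$ on $[0,r_1]$, and then $\Theta(r_1)\ge br_1^N(c_0-Cr_1^{\sigma+2})>0$.

For $r\ge r_1$ we have $r^\sigma f^{p-1}\le\min\{r_1^{\sigma+2},Cr^{-\theta}\}$ and $r^Nf/\theta\ge\Theta$. Therefore
$$r\Theta'\ge(N-\gamma-\theta r^\sigma f^{p-1})\,\Theta,$$
and the factor in parentheses is positive. So $f$ never vanishes, and $r^Nf/\theta\ge\Theta\ge c_br^{N-\gamma}$ with $c_b>0$. ∎

### 4.3. Nondegeneracy

Define the set of stable parameters
$$\mathcal B=\{b:\ c(b)>0\text{ and }h>0\text{ on }\mathbb R\}.$$
Let $w>0$ solve $w'=Dw$. Then $w\asymp e^{(N-2)z}$ at $-\infty$, and $w$ grows faster than every exponential at $+\infty$.

Suppose $b\in\mathcal B$ and $c'(b)=0$, so that $h(+\infty)=0$. Reduction of order gives $h=Cv_1\int_z^\infty(wv_1^2)^{-1}$ for large $z$, with $C>0$. Hence $wh=O(e^{-\theta z})$, and $-wh'$ has a positive limit. **We normalize $w$ so that $-wh'\to1$ at $+\infty$.**

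If $\varphi$ is bounded, has a limit at $+\infty$, and has bounded derivative, then
$$\int_{\mathbb R}wh\,\mathcal L\varphi\,dz=\big[w(h\varphi'-h'\varphi)\big]_{-\infty}^{+\infty}=\varphi(+\infty).\tag{4.6}$$
In particular,
$$I:=\int_{\mathbb R}wh\mathcal Q\,dz=-\frac12j(+\infty)=-\frac{m\,c''(b)}{2c(b)}.\tag{4.7}$$

Below we meet boundary terms equal to $w$ times a cubic form in $(h,h',h'')$. Their coefficients are bounded at $-\infty$ and grow at most exponentially at $+\infty$. All such terms vanish at both ends.

**Proposition 7.** If $b\in\mathcal B$, then $0\le c'(b)/c(b)\le\theta/(2b)$. If moreover $c'(b)=0$, then $I>0$, that is, $c''(b)<0$.

*Proof.* Put
$$k=(q-1)\theta,\qquad\eta=\frac{h'}h,\qquad H=\frac h\Omega,\qquad\lambda=-\frac{H'}H,\qquad\nu=\Omega\lambda=\Omega'-\Omega\eta .$$
Differentiating (4.3) in $z$ gives $\mathcal L\omega'=-\theta X\omega'$. Together with $\mathcal L1=V$, this gives $\mathcal L\Omega=kR$. Therefore
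$$(wh\nu)'=k\,whR.\tag{4.8}$$
Since $wh\nu\to0$ at $-\infty$, we get $\nu>0$. So $H$ decreases from $m/(2b)$ to $mc'/(\theta c)\ge0$. This proves the first claim.

Now assume $c'(b)=0$, and put
$$\mu=D+\eta+P=\eta+X+N-2-P .$$
From $\eta'=-\eta^2-D\eta-V$ and (4.4),
$$\mu'=\mu(N-2-\mu)+X(\mu+2-\gamma)-qR .$$
If $\mu\le\min\{0,\gamma-2\}$ at some point, then $\mu'<-\mu^2$ from that point on, and $\mu$ reaches $-\infty$ at a finite $z$. This is impossible because $h>0$. Hence
$$\mu>\min\{0,\gamma-2\}\quad\text{on }\mathbb R.\tag{4.9}$$

*Case 1: $m=1$ or $\gamma\le2$.* We have
$$(wh^3\eta)'=wh^3(2\eta^2-V),\qquad (wh^3X)'=wh^3X(D+3\eta+\Omega).$$
These identities give
$$2wh\mathcal Q+\big(wh^3(nX-\eta)\big)'=wh^3\big[nX(\mu+2-\gamma)+q(q-1)R\big].$$
The right side is positive, because either $n=0$ or (4.9) gives $\mu>\gamma-2$. Integration gives $I>0$.

*Case 2: $m>1$ and $\gamma>2$.* Put $B=\Omega(2+n\mu)$. Here $\theta<a$, so $k=(\sigma+2)\theta/a<2$. Also $\mu>0$ by (4.9). Thus
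$$0<k\Omega<B.\tag{4.10}$$
Substituting $\Omega'=nP'$ from (4.4) into the definition of $\nu$ gives
$$B+n\nu=4+2n(N-2)+n\theta X+n^2R.\tag{4.11}$$
Since $n(D+\eta)=n(\mu-P)=B/\Omega-\Omega$, equation (4.8) reads
$$\frac{\nu'}\Omega=\frac\nu n\Big(1-\frac B{\Omega^2}\Big)+\frac{kR}\Omega.\tag{4.12}$$
The identities (4.11) and (4.12) also hold for neighbouring $b$, wherever $h\ne0$.

We differentiate them in $b$ at fixed $X$, using $\partial=\partial_b+nH\partial_z$. The fields $\partial$ and $\Omega^{-1}\partial_z$ commute, because they are the coordinate fields of $(b,\log X)$. Write $\dot\nu=\partial\nu$. Then
$$\partial X=0,\qquad\partial R=kHR,\qquad\partial\Omega=nH\nu,\qquad\partial B=n^2kHR-n\dot\nu .$$
Applying $\partial$ to (4.12) and multiplying by $\Omega$ gives
$$\dot\nu'=(\lambda-D-\eta)\dot\nu+H\big(2B\lambda^2-2nkR\lambda+k^2R\big).$$
Equivalently,
$$(whH\dot\nu)'=whH^2\big(2B\lambda^2-2nkR\lambda+k^2R\big).\tag{4.13}$$

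From $\nu=-n\omega''-\Omega h'/h$ we compute
$$whH\dot\nu=-w(hj'-h'j)+\frac{nw}\Omega(hh'^2-h^2h'')+\frac{nw}{\Omega^2}h^3\nu' .$$
The last two terms are of the cubic type described above. So $whH\dot\nu$ tends to $0$ at $-\infty$ and to $-j(+\infty)=2I$ at $+\infty$.

By (4.8) we also have $(whH^2\nu)'=whH^2(kR-2\Omega\lambda^2)$, and this has integral zero. Subtract $k/3$ times this identity from (4.13) and integrate:
$$2I=\int_{\mathbb R}whH^2\,\Sigma\,dz,\qquad\Sigma=2\Big(B+\frac{k\Omega}3\Big)\lambda^2-2kR\Big(n\lambda-\frac k3\Big).$$

It remains to show that $\Sigma>0$. Put $v=n\lambda/k>0$ and $\alpha=k\Omega/B$. By (4.10), $0<\alpha<1$. If $v\le1/3$, then clearly $\Sigma>0$. If $v>1/3$, we use (4.11) in the form $n^2R<B(1+\alpha v)$:
$$\frac{n^2\Sigma}{2k^2B}>\Big(1+\frac\alpha3\Big)v^2-(1+\alpha v)\Big(v-\frac13\Big)=\frac{\alpha(v-1)^2+(1-\alpha)(3v^2-3v+1)}3>0 .$$
Hence $I>0$. ∎

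### 4.4. Uniqueness

A *profile* is a positive nonincreasing solution $F$ of (1.2) on $(0,\infty)$ with $r^\gamma F$ bounded. We allow $F(0+)=\infty$. By Lemma 5(a), $Y_F'=O(e^{-\theta z})$ at $+\infty$, so the tail $\lim r^\gamma F$ exists.

**Lemma 8.** Let $F$ be a profile with tail $L>0$, and let $0<b_1\le F(0+)$. If $c(b)\le L$ for all $b<b_1$, then $f_b<F$ for all $b<b_1$.

*Proof.* We use the sweeping method. Consider the set of $b\in(0,b_1)$ with $f_b<F$ on $(0,\infty)$. It contains all small $b$, by Lemma 6(b). It is closed in $(0,b_1)$, since a tangency would give $f_b\equiv F$.

To see that it is open, let $b_0$ belong to it. For $b$ near $b_0$, the inequality persists near $r=0$ and on compact subsets of $\{f_{b_0}>0\}$. If $c(b_0)=0$, statement $(*)$ covers the remaining region.

If $c(b_0)>0$, then $v=\omega_F-\omega_b$ solves
$$v''+(d+X_F+\omega_F'+\omega_b')v'+(X_F-X_b)\omega_b'+R_F-R_b=0 .$$
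On $[0,\infty)$, the expression $(X_F-X_b)\omega_b'+R_F-R_b$ equals $v$ times a function bounded uniformly for $b$ near $b_0$. Since $v(+\infty)\ge0$, Lemma 5(c) covers the remaining region. ∎

**Proposition 9.** Theorem A(3) holds. Moreover, $f_*=f_{b_*}$ is the only profile with tail at least $\Lambda$, we have $b_*\in\mathcal B$, and
$$\omega_*(z)\ge m\log\Lambda+c_0e^{-\theta z}\quad\text{for large }z,\text{ with }c_0>0.\tag{4.14}$$

*Proof.* Lemma 6 gives $0<\Lambda^{p-m}\le a(N+\sigma)$. The function $b^{-1}f_b(b^{-1/\gamma}r)$ solves (1.2) with $1/\theta$ replaced by $b^{-\theta/\gamma}/\theta$. Hence, on the interval where $Z>0$,
$$Y_b(z-\gamma^{-1}\log b)\to Z(z)\qquad(b\to\infty).\tag{4.15}$$

*Step 1: singular profiles have tail less than $\Lambda$.* Suppose $F(0+)=\infty$ and $F$ has tail at least $\Lambda$. Lemma 8 gives $Y:=Y_F>Y_b$ for all $b$. By (4.15), $\liminf_{z\to-\infty}Y\ge Z(z_0)$, with $z_0$ from Lemma 4(b). Therefore, near $-\infty$,
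$$\big(Y'+dY+\theta^{-1}e^{\theta z}Y^{1/m}\big)'=\kappa Y-Y^q+e^{\theta z}Y^{1/m}\le-c_0<0 .$$
Then $Y'\to+\infty$ as $z\to-\infty$, which contradicts the boundedness of $Y$.

When $\kappa>0$ we may take $F=S$. This gives $\Lambda>A$.

*Step 2: the supremum is attained.* Call $b$ a *record* if $c(b)>0$ and $c(b')\le c(b)$ for all $b'<b$. For a record, Lemma 8 gives $f_{b'}<f_b$ for all $b'<b$. Thus $h\ge0$. As $h$ is a nontrivial solution of a linear second order equation, $h>0$. So records belong to $\mathcal B$.

If the records were unbounded, this ordering and (4.15) would make $Z$ nondecreasing, contrary to Lemma 4(b). So they are bounded. The maximum of $c$ on any interval $(0,b]$ is attained at a record. Hence $\Lambda$ is attained. Every maximum point is a record, so $c''<0$ there by Proposition 7.

*Step 3: if $b_2\in\mathcal B$, then $(0,b_2]\subset\mathcal B$.* Let $b_0=\inf\{b>0:[b,b_2]\subset\mathcal B\}$, and suppose $b_0>0$. The bound $c'/c\le\theta/(2b)$ gives $c(b_0)>0$. By continuity $h\ge0$ at $b_0$, so $b_0\in\mathcal B$.

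By Proposition 7, either $c'(b_0)>0$, or $c'(b_0)=0$ and $c''(b_0)<0$. In both cases $c'(b)>0$ for $b$ slightly below $b_0$. For these $b$ and a fixed large $z_1$, we have $h>0$ on $(-\infty,z_1]$ by continuity, and on $[z_1,\infty)$ by Lemma 5(c). This contradicts the definition of $b_0$.

*Step 4: conclusion.* If $b_1<b_2$ were maximum points, Step 3 would make $c$ nondecreasing, hence constant, on $[b_1,b_2]$. This contradicts $c''(b_1)<0$. So $b_*$ is unique. By Step 1, $f_*$ is the only profile with tail at least $\Lambda$.

Finally, $v=e^{\theta z}Y_*'$ satisfies
$$v'=e^{\theta z}\big[\kappa Y_*-Y_*^q-e^{-\theta z}(d+X-\theta)v\big].$$
The coefficient $e^{-\theta z}(d+X-\theta)$ has a positive limit. The term $\kappa Y_*-Y_*^q$ has a negative limit, because $\Lambda^{p-m}>\kappa$. So $v$ has a negative limit, and integration gives (4.14). ∎

**Proof of Theorem A(1) for $p<p_{JL}$.** By (4.14), $r^\gamma f_*\ge\Lambda$ for $r\ge r_1$. Hence
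$$t^{-\gamma/\theta}f_*(|x|t^{-1/\theta})\ge\min\{t^{-\gamma/\theta}f_*(r_1),\ \Lambda|x|^{-\gamma}\}.$$
For small $t>0$ the right side is at least $u_0$. Apply Lemma 1. ∎

The next lemma uses monotone rescaling, in the spirit of [GV, N1].

**Lemma 10.** Let $\underline U=t^{-\gamma/\theta}\underline f(|x|t^{-1/\theta})$ be a subsolution for $t>0$. Assume that $\underline f$ is positive, bounded and nonincreasing, with $r^\gamma\underline f\to\Lambda$. Suppose that $u$ is global and $u(t_1)\ge\underline U(t_2)$ for some $t_1\ge0$, $t_2>0$. Then $\underline f\le f_*$, and
$$t^{\gamma/\theta}u(t,t^{1/\theta}x)\ge f_*(|x|)-o(1)\qquad(t\to\infty),$$
uniformly for bounded $x$.

*Proof.* Rescale so that $t_2=1$. Let $v$ be the solution with $v(1)=\underline U(1)$. It is global and radially nonincreasing, and
$$\underline U(1+t)\le v(1+t)\le u(t_1+t).$$
For $\lambda\ge1$ we have $v_\lambda(1)\ge\underline U(1)=v(1)$, so $v_\lambda\ge v$. Thus $v_\lambda$ is nondecreasing in $\lambda$. Lemma 2 gives $v_\lambda\le C|x|^{-\gamma}$.

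The limit as $\lambda\to\infty$ is invariant under scaling and solves the equation for $x\ne0$. So it equals $t^{-\gamma/\theta}F(|x|t^{-1/\theta})$, where $F\ge\underline f>0$ solves (1.2) in distributions on $(0,\infty)$. Integrating (1.2) once shows that $F^m$ is locally Lipschitz, and then that $F$ is smooth.

Thus $F$ is a profile with tail at least $\Lambda$, and Proposition 9 gives $F=f_*$. The functions $v_\lambda(1)$ are radially nonincreasing and increase to the continuous function $f_*$. So they converge uniformly on balls. Both claims follow. ∎

## 5. Barriers near the extremal profile

From now on $X,R,P,h,w,\mathcal L,\mathcal Q,I$ refer to $f_*$. Define
$$J=\int_{\mathbb R}wXh^2dz,\qquad K=\int_{\mathbb R}whR\,dz,\qquad \delta_*=\frac{J^2}{4mI}=\frac{\Lambda J^2}{2m^2|c''(b_*)|}.\tag{5.1}$$

At $-\infty$ we have $R\asymp e^{(\sigma+2)z}$ and $X\asymp e^{2z}$. At $+\infty$ we have $R\asymp1$ and $X\asymp e^{\theta z}$. Since $\sigma\le0$,
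$$\frac X{1+X}+|X\omega_*'|+|V|+|\mathcal Q|+(1+z_+)Xh\le CR.\tag{5.2}$$

If $G$ is continuous and $|G|\le CR$, then $\mathcal L\varphi=G$ has a bounded solution with $|\varphi'|\le CR/(1+X)$. Near $-\infty$, solve $\varphi'=w^{-1}\int_{-\infty}^zw(G-V\varphi)$ with $\varphi(-\infty)=0$ by contraction. Near $+\infty$, use Lemma 5(b).

Choose such solutions of
$$\mathcal L\varphi_1=\frac{Xh}J,\qquad\mathcal L\varphi_2=\frac{I\,Xh}J-\mathcal Q,\qquad\mathcal L\varphi_3=R-\frac{K\,Xh}J .$$
By (4.6), their limits at $+\infty$ are $1,0,0$. Adding a multiple of $h$ to $\varphi_1$, we may assume $\inf\varphi_1>0$. Then
$$|\varphi|\le\frac C{1+X},\qquad|\varphi'|\le\frac{CR}{1+X}\qquad\text{for }\varphi\in\{h,\ \varphi_1-1,\ \varphi_2,\ \varphi_3\}.\tag{5.3}$$

Fix a smooth nondecreasing $\zeta$ with $\zeta=0$ for $z\le-1$ and $\zeta=z$ for $z\ge1$. Note that $s+\zeta(z)=\log|x|$ when $z\ge1$.

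**Lemma 11.** For each $C_1$ there are $M_0,\chi_0>0$ with the following property. Let $E\in C^2[s_0,\infty)$, let $\xi$ be Lipschitz on $[s_0,\infty)$, and put $\chi=(|\xi|^3+s^{-3})^{1/3}$. Assume $\chi\le\chi_0$ and, for a.e. $s\ge s_0$ and all $\rho\ge s$,
$$|\xi'(s)|+|E(\rho)|\le C_1\chi(s)^2,\qquad|E'(\rho)|+|E''(\rho)|\le C_1\chi(s)^3.\tag{5.4}$$
Let $u^\pm$ correspond to $\omega=\omega_*+\psi^\pm$, where
$$\psi^\pm(s,z)=\xi h+E(s+\zeta(z))\,\varphi_1+\xi^2\varphi_2\mp M_0\chi^3\varphi_3 .$$
Then, for $t\ge e^{\theta s_0}$:

- $u^+$ is a supersolution if $J\xi'\ge E(s)+I\xi^2+KM_0\chi^3$;
- $u^-$ is a subsolution if $J\xi'\le E(s)+I\xi^2-KM_0\chi^3$.

*Proof.* Assume $\chi_0\le1$ and $M_0\chi_0\le1$. All implied constants below are then independent of $M_0$. For $\omega=\omega_*+\psi$, the right side of (4.2) is
$$\begin{aligned}\mathcal N[\psi]={}&\mathcal L\psi-X\psi_s+\psi_z^2+(e^{-n\psi}-1)X(\psi_z-\psi_s)\\&+X\omega_*'\,(e^{-n\psi}-1+n\psi)+R\,\big(e^{(q-1)\psi}-1-(q-1)\psi\big).\end{aligned}$$

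The choice of $\zeta$ gives $|\zeta'|+|\zeta''|+X|\zeta'-1|\le CR$. Also $(\chi^3)'=O(\chi^4)$. With (5.2)–(5.4), it follows that $\psi=\psi^\pm$ satisfies
$$\psi=\xi h+O(\chi^2),\qquad\psi_z=\xi h'+O(\chi^2R),\qquad X(\psi_z-\psi_s)=\xi Xh'+O(\chi^2R).$$
So the four nonlinear terms of $\mathcal N$ add up to $\xi^2\mathcal Q+O(\chi^3R)$.

With $E$ and its derivatives evaluated at $s+\zeta$,
$$\begin{aligned}(\mathcal L-X\partial_s)(E\varphi_1)={}&E\,\frac{Xh}J+2E'\zeta'\varphi_1'\\&+\varphi_1\big[E''\zeta'^2+E'\zeta''+(d+2\omega_*')E'\zeta'+XE'(\zeta'-1)\big].\end{aligned}$$
Since $|E(s+\zeta)-E(s)|\le C_1\chi^3\zeta$, this equals $E(s)Xh/J+O(\chi^3R)$ by (5.2). The terms $X\partial_s(\xi^2\varphi_2)$ and $X\partial_s(M_0\chi^3\varphi_3)$ are also $O(\chi^3R)$.

Using the equations for $h,\varphi_2,\varphi_3$, we obtain
$$\mathcal N[\psi^\pm]=\frac{Xh}J\big(E(s)+I\xi^2\pm KM_0\chi^3-J\xi'\big)\mp M_0\chi^3R+O(\chi^3R).$$
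Take $M_0\ge1$ larger than the implied constant, and $\chi_0=1/M_0$. This gives the required signs for $x\neq0$. The functions $u^\pm=t^{-\gamma/\theta}f_*e^{\psi^\pm/m}$ are bounded, so the origin is removable. ∎

## 6. Proof of Theorem B

Recall that $y''+gy=0$ is nonoscillatory if and only if $v'+v^2+g\le0$ has a solution on a half-line [H, Ch. XI]. If $g>0$ and $y$ is an eventually positive solution, then concavity gives $0<y'/y\le2/s$ for large $s$.

**Lemma 12.** Suppose $g\ge c_0s^{-2}$ for large $s$, with $0<c_0<1$, and $y''+gy=0$ is nonoscillatory. Then $y''+(g+Cs^{-3})y=0$ is nonoscillatory for every $C>0$.

*Proof.* Let $v=y'/y$. Then $s(sv)'\le sv(1-sv)-c_0$, which is at most $-c_0/2$ whenever $sv\ge1-c_0/2$. Hence $sv\le1-c_0/2$ for large $s$. Put $\tilde v=v+ks^{-2}$ with $k=2C/c_0$. For large $s$,
$$\tilde v'+\tilde v^2+g=2ks^{-3}(sv-1)+k^2s^{-4}\le-Cs^{-3}.\qquad∎$$

### Global existence

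Assume that (1.3) is nonoscillatory, and put $E=m\varepsilon$. By Lemma 12, for each $C_2>0$ the equation
$$y''+\Big(\frac\varepsilon{4\delta_*}+C_2s^{-3}\Big)y=0$$
has an eventually positive solution. Put $\xi=-(J/I)\,y'/y$. By (5.1),
$$J\xi'=E+I\xi^2+(J^2/I)\,C_2s^{-3}.$$
For large $s$ we have $|\xi|\le2J/(Is)$. So $\chi\le C/s$ and (5.4) hold for large $s$, with $C$ and $C_1$ independent of $C_2$. Choose $C_2$ large, and then $s_0\ge\log r_0$ large. Lemma 11 provides a global supersolution $u^+=O(t^{-\gamma/\theta})$.

Fix $z_1\ge1$ such that (4.14) holds for $z\ge z_1$. If $s_0$ is large, (5.3) gives, for $z\ge z_1$,
$$\omega_*+\psi^+(s_0,z)\ge m\log\Lambda+E(s_0+z)+\big(c_0-C\chi(s_0)\big)e^{-\theta z}\ge m\log\big(\Lambda(1+\varepsilon(s_0+z))\big).$$
Thus $u^+(e^{\theta s_0})\ge\mathcal T$ for $|x|\ge e^{s_0+z_1}$. On the remaining ball, $u^+(e^{\theta s_0})$ has a positive lower bound $\delta_0$. Comparison proves part (2).

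### Blow-up

Assume that (1.3) is oscillatory and that $u_0\ge\mathcal T$ outside a ball. Suppose, for a contradiction, that $u$ is global. Write $\omega_u=m\log(|x|^\gamma u)$; this function need not be radial.

*Step 1: two lower bounds.* Apply (2.1) with a function $\ell\ge\Lambda$ that equals $\Lambda(1+\varepsilon)$ near $+\infty$. At each fixed time, with $\rho=\log|x|$,
$$\omega_u-\omega_*\ge m\log(1+\varepsilon(\rho))-O(e^{-\theta\rho})\qquad(\rho\to\infty).\tag{6.1}$$
We claim also that
$$\liminf_{s\to\infty}\ \operatorname*{ess\,inf}_x\,(\omega_u-\omega_*)\ge0.\tag{6.2}$$

Compare $u$ with solutions of $v_t=\Delta v^m$ starting from small bumps below $u_0$. Such solutions keep their positivity and eventually become positive on any given ball [V]. Since $u_0$ is locally bounded below outside a ball, there is $t_1$ such that $u(t_1)$ has a positive lower bound on every ball. By (2.1), $u(t_1)\ge\Lambda|x|^{-\gamma}$ for large $|x|$.

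By Lemma 3 with $\ell\equiv\Lambda$, the function $r^{-\gamma}(\Lambda-Mr^{-\theta})_+$ generates a self-similar subsolution. To the left of its maximum point, replace it by its maximum value. The gluing is $C^1$, and positive constants make the left side of (1.2) positive. So the new function $\underline f$ generates a subsolution $\underline U$ as in Lemma 10.

We have $\underline U(t)\le\min\{Ct^{-\gamma/\theta},\Lambda|x|^{-\gamma}\}$. Hence $u(t_1)\ge\underline U(t_2)$ for large $t_2$. Lemma 10 gives (6.2) on each region $z\le z_1$. For $z\ge z_1$ and $t\ge t_*$, (2.1) gives $|x|^\gamma u\ge\Lambda-2Me^{-\theta z_1}$. Letting $z_1\to\infty$ proves (6.2).

*Step 2: the subsolution.* Put
$$E_0(\rho)=m\log(1+\varepsilon(\rho))-\rho^{-3}=m\varepsilon(\rho)+O(\rho^{-3}).$$
Fix a smooth $\vartheta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. We shall choose, in this order, a small $\xi_0>0$, a large $s_0\ge1/\xi_0$, and a large $\rho_1\ge s_0+1$. Set
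$$E(\rho)=E_0(\rho)-\tfrac14I\xi_0^2\,\vartheta\big(\xi_0(\rho-\rho_1)\big),\qquad s_1=\rho_1+1/\xi_0 .$$
Let $\xi=-\xi_0$ on $[s_0,s_1]$. After $s_1$, let $\xi$ solve
$$J\xi'=E_0(s)+I\xi^2-KM_0(|\xi|^3+s^{-3}).\tag{6.3}$$
If $\xi$ reaches $\xi_0$, keep it equal to $\xi_0$ from then on.

Whatever the value of $M_0$, for small $\xi_0$ and large $s_0$ we have
$$KM_0(|\xi|^3+s^{-3})\le\tfrac12\big(E_0(s)+I\xi^2\big)\qquad(|\xi|\le\xi_0,\ s\ge s_0).\tag{6.4}$$
Hence $0\le J\xi'\le E_0+I\xi^2$. Moreover $\chi\ge\xi_0$ on $[s_0,s_1]$, and $E=E_0$ on $[s_1,\infty)$. So (5.4) holds with a constant $C_1$ depending only on $\varepsilon,\vartheta,m,I,J$. We take $M_0$ and $\chi_0$ from Lemma 11 for this $C_1$, and require $2\xi_0\le\chi_0$.

By (6.3) and (6.4), $J\xi'\le E+I\xi^2-KM_0\chi^3$ for a.e. $s\ge s_0$. Therefore $u^-$ is a subsolution.

*Step 3: initial ordering.* By (5.3), with $C$ independent of $\xi_0,s_0,\rho_1$,
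$$\psi^-(s_0,z)\le E(s_0+\zeta(z))-\xi_0h+\frac{C\xi_0^2}{1+X}.\tag{6.5}$$
The function $h$ has a positive lower bound on each half-line $(-\infty,z_1]$, and $X\to\infty$ at $+\infty$. So for small $\xi_0$, the last two terms of (6.5) add up to at most $I\xi_0^2/12$, for all $z$.

Next choose $s_0$ so large that $E_0\le I\xi_0^2/12$ on $[s_0,\infty)$, and that $\omega_u-\omega_*\ge-I\xi_0^2/12$ at $s=s_0$. The latter is possible by (6.2). Then, for $\rho=s_0+z\le\rho_1$,
$$\psi^-(s_0,z)\le\Big(\frac1{12}-\frac14+\frac1{12}\Big)I\xi_0^2\le\omega_u-\omega_* .$$
For $\rho\ge\rho_1$, (6.5) gives
$$\psi^-(s_0,z)\le m\log(1+\varepsilon(\rho))-\rho^{-3}+Ce^{-\theta(\rho-s_0)}.$$
By (6.1), this is at most $\omega_u-\omega_*$ once $\rho_1$ is large. Lemma 1 now gives $u\ge u^-$ for all $s\ge s_0$.

*Step 4: $\xi$ reaches $\xi_0$.* Suppose it does not. Then (6.3) holds for all $s\ge s_1$, and (6.4) gives $J\xi'>I\xi^2/2$. Since $\xi$ is bounded, this forces $\xi<0$ and $|\xi|=O(1/s)$. The function $v=-I\xi/J$ then solves $v'+v^2+g=0$, where
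$$g=\frac I{J^2}\big(E_0-KM_0\chi^3\big)=\frac\varepsilon{4\delta_*}+O(s^{-3}).$$
By Lemma 12 and Sturm comparison, (1.3) is nonoscillatory. This contradicts our assumption.

*Step 5: the contradiction.* We now have $\xi=\xi_0$ for all large $s$. Put
$$\psi_\infty=\xi_0h+\xi_0^2\varphi_2+M_0\xi_0^3\varphi_3,\qquad\underline f(r)=f_*(r)\,e^{\psi_\infty(\log r)/m}.$$
Letting $s\to\infty$ in $\mathcal N[\psi^-]\ge0$ gives $\mathcal N[\psi_\infty]\ge0$. So $\underline f$ generates a self-similar subsolution $\underline U$. The function $\underline f$ is positive and bounded, with tail $\Lambda$.

If $\xi_0$ was chosen small enough, then $\psi_\infty(0)>0$. Also $|\psi_\infty'|\le C\xi_0R\le P$, by (5.3) and Lemma 6(a). Thus $\underline f(1)>f_*(1)$, and $\underline f$ is nonincreasing.

Finally, for large $s$ and all $z$,
$$\psi^--\psi_\infty=E_0(s+\zeta)\varphi_1+M_0s^{-3}\varphi_3\ge\frac{c_0}{s^2(1+\zeta)^2}-\frac{CM_0}{s^3(1+X)}\ge0 .$$
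Hence $u(t)\ge\underline U(t)$ for large $t$. Lemma 10 gives $\underline f\le f_*$, a contradiction. This proves Theorem B. ∎

Theorem A(2) for $p<p_{JL}$ follows from Theorem B(1) with $\varepsilon=2\delta_*\rho^{-2}$. This completes the proof of Theorem A.
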